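# Magnetic Dirac operators with Coulomb singularities: a proof by conservation of current

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richard and Tiedra de Aldecoa proved a limiting absorption principle for three-dimensional Dirac operators with a magnetic field of constant direction and a matrix potential having Coulomb singularities and a long-range tail. We give a short, self-contained proof of their full theorem without Mourre theory. We treat the coordinate along the field as time, split a solution into right-moving, left-moving and evanescent parts, and apply the continuity equation. The argument also gives a slightly stronger result.

## 1. The theorem

Write $x=(y,t)\in\mathbb R^2\times\mathbb R$. Let $m>0$, and let $a=(a_1(y),a_2(y),0)$ be real and locally bounded. Every locally bounded magnetic field $(0,0,B(y))$ has such a vector potential. With $\Pi_j=-i\partial_j-a_j$ and the standard Dirac matrices, put

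$$J=\alpha_3,\qquad D=\alpha_1\Pi_1+\alpha_2\Pi_2+m\beta,\qquad \tau_0=-iJ\partial_t+D,\qquad \tau=\tau_0+V.$$

The operator $D$ acts in $\mathfrak h=L^2(\mathbb R^2;\mathbb C^4)$, with norm $|\cdot|$ and inner product $(\cdot,\cdot)$. The free operator $H_0$ is the realization of $\tau_0$ in $\mathcal H=L^2(\mathbb R;\mathfrak h)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. Inner products are linear in the second argument, and $W^s$ is the $L^2$ Sobolev space of order $s$. The set of thresholds is

$$\Sigma=\sigma(H^0)\cup\sigma(-H^0),\qquad H^0=\sigma_1\Pi_1+\sigma_2\Pi_2+m\sigma_3 \ \text{ in } L^2(\mathbb R^2;\mathbb C^2).$$

Let $X=L^1(\mathbb R;\mathfrak h)\cap L^2(\mathbb R;\mathfrak h)$, with $\|\cdot\|_X=\|\cdot\|_1+\|\cdot\|_2$. We use this norm for scalar functions of $t$ as well.

The potential $V$ is a measurable Hermitian $4\times4$ matrix function satisfying two conditions. Pointwise bounds on potentials are understood almost everywhere.

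**(V1)** Each $p\in\mathbb R^3$ has a neighbourhood on which $|V(x)|\le \nu|x-p|^{-1}+q(x)$, where $0<\nu<1$ and $0\le q\in L^3$.

**(V2)** $V(x)\to0$ as $|x|\to\infty$. Outside a compact set $V=V_s+V_l$, where $V_s,V_l$ are bounded and Hermitian, $V_l$ is $C^1$ in $t$, and

$$|V_s(y,t)|+|\partial_tV_l(y,t)|\le w_0(t)\qquad\text{for some } w_0\in L^1(\mathbb R)\cap L^\infty(\mathbb R).$$

Since $V\in L^2_{\rm loc}$, the distribution $\tau u$ is defined for every $u\in L^2_{\rm loc}$.

**Theorem.** *Assume (V1) and (V2). The operator*

$$Hu=\tau u,\qquad \operatorname{dom}H=\{u\in\mathcal H\cap W^{1/2}_{\rm loc}:\ \tau u\in\mathcal H\},$$

*is the unique self-adjoint operator that acts as $\tau$ and has domain in $W^{1/2}_{\rm loc}$. Moreover:*

**(a)** *$\sigma_{\rm ess}(H)=\sigma_{\rm ess}(H_0)$.*

**(b)** *The eigenvalues of $H$ in $\mathbb R\setminus\Sigma$ have finite multiplicity and no accumulation point in $\mathbb R\setminus\Sigma$.*

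**(c)** *$H$ has no singular continuous spectrum in $\mathbb R\setminus\Sigma$.*

**(d)** *For $f\in X$, the limits $\lim_{\delta\downarrow0}\langle f,(H-\lambda\mp i\delta)^{-1}f\rangle$ exist, uniformly for $\lambda$ in compact subsets of $\Omega=\mathbb R\setminus(\Sigma\cup\sigma_{\rm pp}(H))$.*

**(e)** *If $u$ is an eigenfunction with eigenvalue outside $\Sigma$, then $e^{\delta|t|}u\in\mathcal H$ for some $\delta>0$.*

### Previous results

Yokoyama [Y] treated constant fields. Richard and Tiedra de Aldecoa treated continuous fields and bounded potentials with scalar long-range part in [RT1]. In [RT2, Theorem 1.2] they proved self-adjointness and (a)–(d) under the hypotheses recalled below. I know of no other proof of that theorem.

Their proof constructs a conjugate operator, establishes a Mourre estimate and verifies $C^{1,1}$ regularity. It then invokes the abstract limiting absorption theory of [ABG], the singular perturbation theory of [GM], and self-adjointness theorems including those of [N] and [BP].

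### What is new

The new contribution is the proof of (b)–(e) in Sections 3–5. It replaces the commutator and singular perturbation theories by the two elementary inequalities of Proposition 4. The singularities enter only through self-adjointness and local compactness, which we also prove. The weaker hypothesis (V2), the larger space $X$, and statement (e) go beyond [RT2] and require no extra argument.

Only textbook results are quoted: the Hardy and Sobolev inequalities, elliptic regularity, Rellich's compactness theorem, Weyl's criterion, Riesz projections, Stone's formula, and the polar form of the free Dirac operator.

The underlying ideas are classical. Splitting into modes under an "integrable plus bounded variation" condition goes back to Levinson [L]; see Weidmann [W] for one-dimensional spectral results. Obtaining resolvent limits from compactness and uniqueness is the method of Eidus [E], developed for operator-valued equations by Jäger and Saitō (see [S]). Exponential weights are used as in [CT]. Section 2 is a short version of known arguments [N, K, BP], and the computation in Lemma 1 is a variant of one in [CPV].

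### The theorem contains that of [RT2]

In [RT2], $V=V_{\rm reg}+V_{\rm loc}+V_c$, where $V_{\rm loc}+V_c$ has compact support, $V_{\rm loc}\in L^3_{\rm loc}$, and $|V_c(x)|\le\sum_{p\in\Gamma}\nu|x-p|^{-1}$ with $\Gamma$ finite and $\nu<1$. The part $V_{\rm reg}=V_s+V_l$ is bounded and tends to zero at infinity. This gives (V1).

Their short-range and long-range conditions say that $V_l$ is $C^1$ in $t$ and that the bounded functions

$$m_s(r)=\operatorname*{ess\,sup}_{|t|\ge r}|V_s|,\qquad m_l(r)=\operatorname*{ess\,sup}_{|t|\ge r}\,\langle t\rangle|\partial_tV_l|$$

satisfy $\int_1^\infty(m_s(r)+m_l(r)/r)\,dr<\infty$, where $\langle t\rangle=\sqrt{1+t^2}$. So (V2) holds with $w_0(t)=m_s(|t|/2)+m_l(|t|/2)/\langle t\rangle$.

They state (d) for $f\in\mathcal K=(\operatorname{dom}\langle t\rangle,\mathcal H)_{1/2,1}\subset\mathcal H$. The norm of this space is

$$\|f\|_{\mathcal K}=\int_0^\infty r^{-3/2}K(r)\,dr,\qquad K(r)=\inf_{f=f_1+f_2}\big(\|\langle t\rangle f_1\|+r\|f_2\|\big).$$

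Cauchy–Schwarz gives $\int_{r<|t|<2r}|f(t)|\,dt\le\sqrt{2/r}\,K(r)$. Integrating against $dr/r$ gives $(\log2)\|f\|_1\le\sqrt2\,\|f\|_{\mathcal K}$. Hence $\mathcal K\subset X$.

## 2. Self-adjointness and the essential spectrum

We repeatedly use the Leibniz rule for a scalar function $\varphi$:

$$\tau(\varphi u)=\varphi\,\tau u-i(\alpha\cdot\nabla\varphi)u.\tag{1}$$

**The free operator.** The operators $H_0$, $D$ and $H^0$ are self-adjoint on their maximal domains, with core $C_c^\infty$. Indeed, an element of the maximal domain lies in $W^1_{\rm loc}$ by ellipticity. Cutting off with $\varphi(x/n)$ and mollifying approximates it in graph norm.

We have $J^2=1$ and $JD=-DJ$. On spinor components $(1,4)$ the operator $D$ is $H^0$, and $J$ maps this subspace onto its orthogonal complement. Thus $D\cong H^0\oplus(-H^0)$ and $\sigma(D)=\Sigma$.

Anticommutation also gives, first on $C_c^\infty$ and then on $\operatorname{dom}H_0$,

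$$\|H_0\psi\|^2=\|\psi'\|^2+\|D\psi\|^2,\qquad \psi'=\partial_t\psi.\tag{2}$$

So $\operatorname{dom}H_0=\{\psi\in\mathcal H:\psi',D\psi\in\mathcal H\}$. Its elements are continuous $\mathfrak h$-valued functions that vanish at $t=\pm\infty$ and satisfy $|\psi(t)|\le\|\psi\|+\|\psi'\|$.

**The singularities.** Put $T_0=-i\alpha\cdot\nabla$.

**Lemma 1** (Kato–Nenciu inequality). *For every Schwartz function $\psi$,*

$$\big\||x|^{-1/2}\psi\big\|\le\big\||x|^{1/2}(T_0\pm i)\psi\big\|.$$

*Proof.* In polar coordinates, $T_0=-i\alpha_r(\partial_r+r^{-1}-r^{-1}\Lambda)$. Here $\alpha_r=\alpha\cdot x/r$, and $\Lambda$ acts as $1+\sigma\cdot(-ix\times\nabla)$ on the upper and lower spinors. The operator $\Lambda$ is self-adjoint on $L^2(\mathbb S^2;\mathbb C^4)$, anticommutes with $\alpha_r$, and satisfies $\Lambda^2\ge1$ [T, §4.6].

Put $h=r\psi$. Then

$$\big\||x|^{1/2}(T_0\pm i)\psi\big\|^2=\int_0^\infty r\,\big\|(\partial_rh\mp\alpha_rh)-r^{-1}\Lambda h\big\|_{\mathbb S^2}^2\,dr.$$

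Since $\operatorname{Re}\langle\alpha_rh,\Lambda h\rangle_{\mathbb S^2}=0$, the cross term is $-\int_0^\infty\partial_r\langle h,\Lambda h\rangle_{\mathbb S^2}\,dr=0$. The integral is therefore at least $\int_0^\infty r^{-1}\|\Lambda h\|_{\mathbb S^2}^2\,dr\ge\||x|^{-1/2}\psi\|^2$. ∎

**Proposition 2.** *$H$ is self-adjoint. If $u_n\in\operatorname{dom}H$ and both $u_n$ and $Hu_n$ are bounded in $L^2_{\rm loc}$, then a subsequence of $u_n$ converges in $L^2_{\rm loc}$ to an element of $W^{1/2}_{\rm loc}$.*

*Proof.* **Local step.** Write $\tau=T_0+U$. Then $U$ also satisfies (V1). Fix $p$, let $O$ be a small ball centred at $p$, and put

$$b=\sqrt\nu\,|x-p|^{-1/2}+\sqrt{1_Oq}.$$

Then $1_OU=bYb$ with $|Y|\le1$. The Hardy and Sobolev inequalities,

$$\||x|^{-1/2}\psi\|+\|\psi\|_{L^3}\le C\|\psi\|_{W^{1/2}},$$

show that $b:W^{1/2}\to L^2$ and $b:L^2\to W^{-1/2}$ are bounded. The second summand of $b$ has norm at most $C\|q\|_{L^3(O)}^{1/2}$ in both cases.

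Let $G=(T_0\pm i)^{-1}:W^{-1/2}\to W^{1/2}$. Applying Lemma 1 to $\psi=G|x|^{-1/2}h$, with $h\in C_c^\infty(\mathbb R^3\setminus\{0\})$, gives $\||x|^{-1/2}G|x|^{-1/2}\|\le1$. Hence $\|bGb\|\le\nu+o(1)$ as $O$ shrinks. Fix $O$ so that $\|bGb\|<1$ for both signs. Since

$$(1_OUG)^{n+1}=bY(bGbY)^nbG,$$

the Neumann series for $(1+1_OUG)^{-1}$ converges on $W^{-1/2}$. Thus $T_0+1_OU\pm i:W^{1/2}\to W^{-1/2}$ are isomorphisms.

Let $T_O$ be $T_0+1_OU$ restricted to those $u\in W^{1/2}$ that it maps into $\mathcal H$. It is symmetric and $T_O\pm i$ are onto, so it is self-adjoint. Also $\|u\|_{W^{1/2}}\le C_O\|(T_O+i)u\|$.

**Global step.** Let $u,\psi\in\operatorname{dom}H$. If $\psi$ has compact support, mollifying it shows that $\langle Hu,\psi\rangle=\langle u,H\psi\rangle$, because $\tau:W^{1/2}_{\rm loc}\to W^{-1/2}_{\rm loc}$ is continuous. Such $\psi$ are dense in graph norm by (1). So $H$ is symmetric.

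Let $u\in\operatorname{dom}H^*$. Testing against $C_c^\infty\subset\operatorname{dom}H$ gives $\tau u=H^*u\in\mathcal H$. For real $\varphi\in C_c^\infty(O)$, (1) shows that multiplication by $\varphi$ maps each of $\operatorname{dom}H$ and $\operatorname{dom}T_O$ into their intersection. Thus, for $\psi\in\operatorname{dom}T_O$,

$$\langle\varphi u,T_O\psi\rangle=\langle H^*u,\varphi\psi\rangle+\langle u,i(\alpha\cdot\nabla\varphi)\psi\rangle=O(\|\psi\|).$$

Hence $\varphi u\in\operatorname{dom}T_O\subset W^{1/2}$. The balls $O$ cover $\mathbb R^3$, so $u\in\operatorname{dom}H$, and $H$ is self-adjoint.

Finally, for $u\in\operatorname{dom}H$,

$$\|\varphi u\|_{W^{1/2}}\le C_O\|(T_O+i)\varphi u\|\le C_\varphi\big(\|u\|_{L^2(O)}+\|Hu\|_{L^2(O)}\big).$$

Rellich's theorem now gives the compactness statement. ∎

Any self-adjoint operator acting as $\tau$ with domain in $W^{1/2}_{\rm loc}$ is a restriction of $H$, so it equals $H$.

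**Proof of (a).** Let $u_n$ be a singular Weyl sequence for $H$ or $H_0$ at $\lambda$. It tends weakly to zero, so $u_n\to0$ in $L^2_{\rm loc}$ by Proposition 2, which also applies when $V=0$. Take $\varphi\in C_c^\infty$ equal to $1$ on a ball outside which $V$ is bounded. Then $(1-\varphi)u_n$ lies in both domains, and $V(1-\varphi)u_n\to0$ because $V$ vanishes at infinity. By (1), $(1-\varphi)u_n$ is a singular Weyl sequence for both operators at $\lambda$. ∎

## 3. Right-moving, left-moving and evanescent waves

Fix $\lambda_0\in\mathbb R\setminus\Sigma$ and put $d=\operatorname{dist}(\lambda_0,\Sigma)$. From now on, positive constants $c,C$ depend only on $D$ and $\lambda_0$. We fix $\varepsilon>0$ sufficiently small in terms of these constants. Constants $C'$ may also depend on $V$, $\varepsilon$ and the cutoffs chosen next.

### The potential is small outside a ball

Regard $V_l(t)$ as an operator on $\mathfrak h$. It is strongly $C^1$ by dominated convergence, and it has norm limits at $\pm\infty$ because $w_0\in L^1$. These limits are zero, since $\|V_l(t)\|\le w_0(t)+o(1)$ almost everywhere.

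Let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. Put $\theta_R(t)=\theta(|t|-R)$. For large $R$ and $\rho$, define

$$A=\theta_RV_l,\qquad S=1_{\{|x|>\rho\}}\big(\theta_RV_s+(1-\theta_R)V\big).$$

Then $V=A+S$ on $\{|x|>\rho\}$. Both $\|A'(t)\|$ and $\|S(t)\|$ are bounded by

$$w(t)=\theta_R(t)w_0(t)+|\theta_R'(t)|\,\|V_l(t)\|+(1-\theta_R(t))\operatorname*{ess\,sup}_{|x|>\rho}|V|.$$

Choosing first $R$ and then $\rho$ large, we obtain

$$\sup_t\|A(t)\|\le\varepsilon,\qquad\|w\|_X\le\varepsilon.\tag{3}$$

Fix a ball $\mathbb B$ and a real $\phi\in C_c^\infty(\mathbb B)$ with $\phi=1$ on $\{|x|\le\rho\}$. If $(\tau-z)u=f$, then $v=(1-\phi)u$ solves

$$(\tau_0+A+S-z)v=g,\tag{4}$$

where

$$g=(1-\phi)f+i(\alpha\cdot\nabla\phi)u,\qquad \|g\|_X\le C'\big(\|f\|_X+\|u\|_{L^2(\mathbb B)}\big).\tag{5}$$

Equation (4) is the ordinary differential equation

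$$-iv'-Mv=J(g-Sv),\qquad M=M(z,t)=J\big(z-D-A(t)\big).\tag{6}$$

### The splitting

Let $E$ be the spectral projection of $D$ for the interval $(-|\lambda_0|,|\lambda_0|)$. As a function of $D^2$, it commutes with $J$, $D$ and $H_0$. On the range of $1-E$ we have $|D|\ge|\lambda_0|+d$. Therefore (2) gives

$$d\,\|(1-E)\psi\|\le\|(H_0-\lambda_0)\psi\|,\qquad\psi\in\operatorname{dom}H_0.\tag{7}$$

**Lemma 3.** *For $|z-\lambda_0|\le\varepsilon$ and $t\in\mathbb R$, there are projections $P_j=P_j(z,t)$, $j\in\{+,-,0\}$, with sum $1$, which preserve $\operatorname{dom}D$ and commute with $M(z,t)$. They are strongly $C^1$ in $t$, and norm continuous in $z$ uniformly in $t$. They satisfy $\|P_j\|\le C$, $\|\partial_tP_j\|\le Cw(t)$, and*

$$\pm(h,Jh)\ge c|h|^2\ \text{ on }\operatorname{Ran}P_\pm,\qquad |Eh|\le\tfrac12|h|\ \text{ on }\operatorname{Ran}P_0.\tag{8}$$

*Proof.* If $E=0$, take $P_\pm=0$ and $P_0=1$. Otherwise let

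$$M_0=J(\lambda_0-D),\qquad k=\operatorname{sgn}(\lambda_0)\,(\lambda_0^2-D^2)^{1/2}\ \text{ on }\operatorname{Ran}E.$$

The operator $k$ is bounded and invertible, and it commutes with $J$ and $D$. Anticommutation gives $M_0^2=\lambda_0^2-D^2$, so

$$(\zeta-M_0)^{-1}=(\zeta+M_0)(\zeta^2-\lambda_0^2+D^2)^{-1},\qquad \zeta\notin\sigma(k)\cup\sigma(-k)\cup i\mathbb R.$$

Choose circles $\gamma_\pm$ that surround $\sigma(\pm k)$ and do not meet $i\mathbb R$. Taking residues, the Riesz projections of $M_0$ for these circles and the complementary projection are

$$Q_\pm=\tfrac12(1\pm M_0k^{-1})E,\qquad Q_0=1-E.$$

If $h\in\operatorname{Ran}Q_\pm$, then $M_0h=\pm kh$. Hence

$$\pm(h,Jh)=\big(h,k^{-1}(\lambda_0-D)h\big)\ge\frac d{|\lambda_0|}|h|^2.\tag{9}$$

Since $\|M-M_0\|\le2\varepsilon$, the resolvent of $M$ exists on $\gamma_\pm$ and is bounded there by $C$. Define

$$P_\pm=\frac1{2\pi i}\oint_{\gamma_\pm}(\zeta-M)^{-1}d\zeta,\qquad P_0=1-P_+-P_-.$$

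These are complementary projections commuting with $M$. The resolvent identity gives the stated regularity and bounds, as well as $\|P_j-Q_j\|\le C\varepsilon$. Thus $|h-Q_jh|\le C\varepsilon|h|$ on $\operatorname{Ran}P_j$. For small $\varepsilon$, (8) follows from (9) and $Q_0=1-E$. ∎

### The two inequalities

**Proposition 4.** *Let $|z-\lambda_0|\le\varepsilon$ and $g\in X$, and let $v\in L^\infty(\mathbb R;\mathfrak h)$ solve (4) in distributions. Put*

$$v_j(t)=P_j(z,t)v(t),\qquad F(t)=|g(t)|+w(t)|v(t)|.$$

*Then $v$ is continuous, and*

$$|v_\pm(t)|\le C|v_\pm(s)|+C\Big|\int_s^tF\Big|\qquad\text{whenever }\ \pm(t-s)\operatorname{Im}z\ge0,\tag{10}$$

$$|v_0(t)|\le C\big\|e^{-\varepsilon|\cdot-t|}F\big\|_2\qquad\text{for all }t.\tag{11}$$

*Proof.* For $\eta\in C_c^\infty(\mathbb R)$, the function $\eta v$ lies in the maximal domain $\operatorname{dom}H_0$. So $v$ is continuous and $v',Dv\in L^2_{\rm loc}(\mathbb R;\mathfrak h)$. By Lemma 3 the same holds for each $v_j$. Applying $P_j$ to (6) gives

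$$(\tau_0+A-z)v_j=g_j,\qquad g_j=JP_jJ(g-Sv)-iJ(\partial_tP_j)v,\qquad |g_j|\le CF.\tag{12}$$

Since $D+A(t)$ is symmetric, (12) implies the continuity equation

$$\frac d{dt}(v_j,Jv_j)=-2\operatorname{Im}z\,|v_j|^2-2\operatorname{Im}(v_j,g_j).$$

By (8), $p=\pm(v_\pm,Jv_\pm)$ lies between $c|v_\pm|^2$ and $|v_\pm|^2$. Under the sign condition in (10), we therefore have $\operatorname{sgn}(t-s)\,p'\le CF\sqrt p$ between $s$ and $t$. Integrating the derivative of $\sqrt{p+\delta}$ and letting $\delta\downarrow0$ proves (10).

For (11), fix $t$ and put $\psi(s)=e^{-\varepsilon|s-t|}v_0(s)$. By (12) and (3), $\psi\in\operatorname{dom}H_0$ and

$$\|(H_0-\lambda_0)\psi\|\le C\big\|e^{-\varepsilon|\cdot-t|}F\big\|_2+3\varepsilon\|\psi\|.$$

By (8), $\|\psi\|\le2\|(1-E)\psi\|$. So (7) and (2) give

$$\|\psi\|+\|\psi'\|\le C\|(H_0-\lambda_0)\psi\|.$$

Combine these two bounds, absorb the term $C\varepsilon\|\psi\|$, and use $|v_0(t)|=|\psi(t)|\le\|\psi\|+\|\psi'\|$. ∎

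## 4. Outgoing solutions

Let $\lambda$ be real with $|\lambda-\lambda_0|\le\varepsilon$, and let $f\in X$. Call a solution $u\in W^{1/2}_{\rm loc}$ of $(\tau-\lambda)u=f$ **outgoing** if $v=(1-\phi)u$ belongs to $L^\infty(\mathbb R;\mathfrak h)$ and

$$v_-(t)\to0\ \text{ as }t\to+\infty,\qquad v_+(t)\to0\ \text{ as }t\to-\infty.$$

These conditions are linear in $u$. Every eigenfunction of $H$ with eigenvalue $\lambda$ is outgoing, because then $v\in\operatorname{dom}H_0$.

**Lemma 5.** *An outgoing solution of $(\tau-\lambda)u=0$ belongs to $\operatorname{dom}H$ and satisfies*

$$\|e^{\varepsilon|t|/2}u\|\le C'\|u\|_{L^2(\mathbb B)},\tag{13}$$

*with $C'$ independent of $u$ and $\lambda$.*

*Proof.* Let $I(t)=(v(t),Jv(t))$ be the current. By (11) and dominated convergence, $v_0(t)\to0$ as $|t|\to\infty$. The outgoing condition and (8) then give

$$I(t)-I(-t)\ge c\big(|v(t)|^2+|v(-t)|^2\big)-o(1)\qquad(t\to+\infty).\tag{14}$$

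On the other hand, the singular region produces no net current. To see this, let $\eta=1-\theta_r$, with $r$ so large that $u=v$ on $\{|t|\ge r\}$. By (1), $\eta u\in\operatorname{dom}H$ and

$$\langle\eta u,(H-\lambda)\eta u\rangle=-i\int_r^{r+1}\eta\eta'\,\big(I(t)-I(-t)\big)\,dt.$$

The left side is real and the right side is imaginary, so both vanish. Since $\eta\eta'$ has constant sign and is not identically zero, there is $s_r\in[r,r+1]$ with $I(s_r)=I(-s_r)$. By (14), $v(\pm s_r)\to0$ as $r\to\infty$.

Because $\lambda$ is real, (10) holds for all $s,t$. Take $s=s_r$ if $t\ge0$ and $s=-s_r$ if $t<0$, and let $r\to\infty$. This gives

$$|v_+(t)|+|v_-(t)|\le C\int_{|s|\ge|t|}F(s)\,ds.\tag{15}$$

Let $\omega(t)=\min(e^{\varepsilon|t|},N)$. This weight is nondecreasing in $|t|$ and satisfies $\omega(t)\le e^{\varepsilon|t-s|}\omega(s)$. So (15), (11) and (3) imply

$$\|\omega v\|_\infty\le C\|\omega F\|_X\le C\|\omega g\|_X+C\varepsilon\|\omega v\|_\infty.$$

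Absorb the last term and let $N\to\infty$. Since $g=i(\alpha\cdot\nabla\phi)u$ is supported in $\mathbb B$, we obtain $|v(t)|\le C'e^{-\varepsilon|t|}\|u\|_{L^2(\mathbb B)}$. As $u=\phi u+v$, this proves (13), and hence $u\in\operatorname{dom}H$. ∎

**Lemma 6.** *Let $z_n\to\lambda_0$ with $\operatorname{Im}z_n>0$, let $f_n\to f$ in $X$, and put $u_n=(H-z_n)^{-1}f_n$. Suppose $u_n$ is bounded in $L^2(\mathbb B)$. Then a subsequence converges in $L^2_{\rm loc}$ to an outgoing solution $u$ of $(\tau-\lambda_0)u=f$. Along this subsequence,*

$$\langle h,u_n\rangle\to\int(h(t),u(t))\,dt\qquad\text{for every }h\in X.$$

*Proof.* Define $v_n=(1-\phi)u_n$, $g_n$ and $F_n$ as above. Since $v_n\in\operatorname{dom}H_0$, it is bounded and vanishes at $\pm\infty$. Letting $s\to\mp\infty$ in (10) gives

$$|v_{n,+}(t)|\le C\int_{-\infty}^tF_n,\qquad |v_{n,-}(t)|\le C\int_t^\infty F_n.\tag{16}$$

With (11) and (3), this yields

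$$\|v_n\|_\infty\le C\|F_n\|_X\le C\|g_n\|_X+C\varepsilon\|v_n\|_\infty.$$

Absorbing the last term and using (5), we find that $N=\sup_n\|v_n\|_\infty$ is finite.

Thus $u_n$ and $Hu_n=z_nu_n+f_n$ are bounded in $L^2_{\rm loc}$. By Proposition 2, a subsequence converges in $L^2_{\rm loc}$ to a solution $u\in W^{1/2}_{\rm loc}$ of $(\tau-\lambda_0)u=f$. The bounded sequence $v_n$ then converges to $v=(1-\phi)u$ weak-$*$ in $L^\infty(\mathbb R;\mathfrak h)$. Since $\phi u_n\to\phi u$ in $\mathcal H$, the convergence against $h\in X$ follows.

The projections $P_\pm(z_n,t)$ converge in norm, uniformly in $t$. So $v_{n,\pm}\to v_\pm$ weak-$*$ as well. For large $r$ we have $g_n=f_n$ on $\{|t|\ge r\}$, and (16) passes to the limit as

$$\sup_{t\ge r}|v_-(t)|+\sup_{t\le-r}|v_+(t)|\le C\int_{|t|\ge r}\big(|f|+Nw\big)\,dt.$$

The right side tends to zero as $r\to\infty$, so $u$ is outgoing. ∎

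## 5. End of the proof

**Proof of (e).** Apply (13) with $\lambda_0$ equal to the eigenvalue.

**Proof of (b).** Suppose $u_n$ is an infinite orthonormal sequence of eigenfunctions with eigenvalues in $[\lambda_0-\varepsilon,\lambda_0+\varepsilon]$. It tends weakly to zero, so $u_n\to0$ in $L^2(\mathbb B)$ by Proposition 2. But (13) gives $1\le C'\|u_n\|_{L^2(\mathbb B)}$, a contradiction. Since $\lambda_0\notin\Sigma$ was arbitrary, (b) follows. In particular, $\Omega$ is open.

**Proof of (d).** Let $\lambda_0\in\Omega$ and $f\in X$. By Lemma 5, the only outgoing solution of $(\tau-\lambda_0)u=0$ is zero. So $(\tau-\lambda_0)u=f$ has at most one outgoing solution.

Take any $z_n\to\lambda_0$ with $\operatorname{Im}z_n>0$. Put $u_n=(H-z_n)^{-1}f$ and $c_n=\|u_n\|_{L^2(\mathbb B)}$. If $c_n\to\infty$ along a subsequence, apply Lemma 6 to $f_n=f/c_n\to0$. It produces an outgoing solution of the homogeneous equation with norm $1$ in $L^2(\mathbb B)$, which is impossible. Hence $c_n$ is bounded.

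By Lemma 6, every subsequence of $\langle f,u_n\rangle$ now has a further subsequence converging to $\int(f,u)\,dt$, where $u$ is the unique outgoing solution. Therefore $\langle f,(H-z)^{-1}f\rangle$ has a limit as $z\to\lambda_0$ in the upper half-plane, with no restriction on the approach.

This holds at every point of $\Omega$, so the function extends continuously to $\{\operatorname{Im}z>0\}\cup\Omega$. For compact $Z\subset\Omega$, it is uniformly continuous on $Z+i[0,1]$, which gives the uniform limit. The lower half-plane follows by complex conjugation.

**Proof of (c).** By (d) and Stone's formula, the spectral measure of each $f\in X$ is absolutely continuous on $\Omega$. Since $X$ is dense in $\mathcal H$, the operator $H$ has no singular spectrum in $\Omega$. The rest of $\mathbb R\setminus\Sigma$ is countable by (b), so it supports no continuous measure. ∎
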